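\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\iDes}{iDes}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
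\newcommand{\Imu}{\I_{\mu^{(1)},\dots,\mu^{(k)}}}

\title{A Gelfand--Tsetlin formula for Macdonald intersection polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Lee and Oh found the shuffle formula inside one skew of the Macdonald intersection polynomial $\operatorname{I}_{\mu^{(1)},\dots,\mu^{(k)}}[X;q,t]$, and asked for a combinatorial formula for the whole polynomial. For every $\mu$ and $k$, we write it as an explicit hook product times a positive series over labeled Gelfand--Tsetlin patterns. This series is a positive combination of LLT polynomials. If $\mu$ or its conjugate has distinct parts, we obtain a finite positive formula with no hook product, for any choice of corners. For the staircase, the terms that survive the skewing operator are exactly the parking functions, with their area and dinv. We also give finite positive formulas for every $\mu$ at $q=1$ and at $t=1$, and we extend the main formula to the Macdonald piece polynomials of Kim and Oh.
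\end{abstract}

\maketitle

\textit{2020 Mathematics Subject Classification:} 05E05, 05E10.

\section{Introduction}

The Macdonald intersection polynomials include the modified Macdonald polynomials, and one of their skews is the character of the diagonal coinvariants. Each of these two families has a well-known combinatorial formula. Our purpose is to find a common extension of the two formulas. We begin by recalling them.

\subsection{Macdonald polynomials}
By a theorem of Haiman \cite{Hai01}, the modified Macdonald polynomial $\tH_\mu[X;q,t]$ is the bigraded Frobenius characteristic of the Garsia--Haiman module $V_\mu$. Haglund, Haiman and Loehr \cite{HHL05} expressed $\tH_\mu$ as a sum over all fillings of $\mu$. Grouping their terms by descent set gives a positive expansion in LLT polynomials, which are Schur positive \cite{GH07}. Tableau formulas for the Schur coefficients of $\tH_\mu$ have recently appeared in \cite{GGQZ,JJL}.

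\subsection{The shuffle theorem}
Put $T_\mu=\prod_{(r,c)\in\mu}q^{c-1}t^{r-1}$ and define $\nabla$ by $\nabla\tH_\mu=T_\mu\tH_\mu$. The shuffle theorem, conjectured in \cite{HHLRU05} and proved by Carlsson and Mellit \cite{CM18}, says that $\nabla e_n$ equals the sum
\[
D_n[X;q,t]=\sum_{\pi}q^{\dinv(\pi)}t^{\area(\pi)}F_{\iDes(\pi)}
\]
over parking functions $\pi$ of size $n$.

\subsection{Science fiction and Macdonald intersection polynomials}
Let $\mu\vdash n+1$. Let $\mu^{(1)},\dots,\mu^{(k)}$ be distinct partitions, each obtained by removing a corner of $\mu$, and let $\nu$ be their intersection. The \emph{Macdonald intersection polynomial} is
\[
\Imu[X;q,t]=\sum_{i=1}^k\Bigl(\prod_{j\ne i}\frac{T_{\mu^{(j)}}}{T_{\mu^{(j)}}-T_{\mu^{(i)}}}\Bigr)\tH_{\mu^{(i)}}[X;q,t].
\]
Bergeron and Garsia \cite{BG99} predicted that it is the Frobenius characteristic of $\bigcap_iV_{\mu^{(i)}}$, and that this space has dimension $n!/k$. Guo, Kang, Su and Xiong \cite{GKSX} proved both predictions using the Hilbert scheme. For the Schur positivity at $k=2$, see also \cite{GKX,KM}.

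Kim, Lee and Oh \cite[Theorem 1.1]{KLO23} proved that $e_N^\perp\Imu=0$ for $N>n+1-k$, and that
\begin{equation}\label{eq:KLO}
e^\perp_{n+1-k}\Imu=T_\nu\,\nabla e_{k-1},\qquad e^\perp_{n+1-k}\Imu=T_\nu\, D_{k-1}[X;q,t].
\end{equation}
Kim and Oh \cite{KO24} extended this to $\nabla s_\lambda$ by removing several corners at once.

The identities \eqref{eq:KLO} describe a symmetric function of degree $k-1$, whereas $\Imu$ has degree at least $\binom{k+1}2-1$. A positive combinatorial formula for the whole polynomial is known for $k=1$ \cite{HHL05} and for $k=2$ \cite{KLO22}. The problem of finding one for larger $k$ is posed in \cite[Section 8.2]{KLO23}, even for the monomial expansion at $q=t=1$. As far as we know, the later work has not produced such a formula.

\subsection{Main results}
The entries of our fillings are real numbers. Put
\[
\A=\Bigl\{\,l+\tfrac1{a+1}\ :\ l\in\Z,\ a=1,2,\dots\Bigr\}.
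\]
The element $p=l+\frac1{a+1}$ has \emph{level} $\fl p=l$ and \emph{letter} $\lt p=a$. An integer has letter $\infty$, and we set $x_\infty=1$.

Suppose that $m$ corners $(r_1,c_1),\dots,(r_m,c_m)$ of $\mu$ are \emph{marked}, where $r_1>\dots>r_m$ and $c_1<\dots<c_m$. Put $Z_j=q^{c_j-1}t^{r_j-1}$. We also call the columns $c_j$ and their cells marked. Form the diagram $\hat\mu$ by moving the marked columns to the right of all the others, keeping the order within each group. Every cell keeps the name $(r,c)$ that it had in $\mu$.

\begin{definition}\label{def:GT}
For $0\le s\le m-1$, let $\GT_s$ be the set of maps $P:\hat\mu\to\A\cup\Z$ with the following properties. We write $P_{r,j}=P(r,c_j)$.
\begin{enumerate}[(G1)]
\item In an unmarked column $c$, we have $0<P(1,c)<1$ and $0\le P(r+1,c)-P(r,c)<1$.
\item The marked columns interlace: $P_{r,j}\le P_{r+1,j}<P_{r,j+1}$. Each inequality is imposed when both of its cells exist.
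\item The entries $P_{1,1}<\dots<P_{1,m}$ consist of the integer $m-1-s$ and one element of $\A$ from each of the intervals $(0,1),\dots,(m-2,m-1)$. No other entry of $P$ is an integer.
\end{enumerate}
\end{definition}

A cell $u$ \emph{attacks} a cell $v$ if $u$ is to the left of $v$ in the same row, or $u$ is in the row just above $v$ and strictly to its right. For $u=(r,c)$ with $r\ge2$, put
\begin{align*}
\jump(u)&=\fl{P(r,c)}-\fl{P(r-1,c)},\\
\widehat{\arm}(u)&=\mu_r-c+\#\{\text{columns of height $r-1$ to the left of $u$ in $\hat\mu$}\}.
\end{align*}
Let $x^P=\prod_ux_{\lt P(u)}$, and define
\begin{align*}
\maj(P)&=\sum_u\jump(u)\,(\leg(u)+1),\\
\inv(P)&=\#\{(u,v): u\text{ attacks or is directly above }v,\ \lt P(u)>\lt P(v)\}-\sum_u\jump(u)\,(\widehat{\arm}(u)+1).
\end{align*}
We call $P$ \emph{standard} if its finite letters, read row by row from the top and from left to right, form a permutation. We then write $\iDes(P)$ for the inverse descent set of that permutation. Finally, put
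\[
\Omega=\prod_u\bigl(1-q^{-\arm(u)-1}t^{\leg(u)}\bigr).
\]
Here $u$ runs over the marked cells in the rows that contain no marked corner, and the arm and leg are taken in $\mu$.

\begin{thm}\label{thm:main}
Let $\mu\vdash n+1$ be any partition, and mark the $k$ corners $\mu/\mu^{(1)},\dots,\mu/\mu^{(k)}$.
\begin{enumerate}[(a)]
\item As power series in $t$,
\[
\Imu[X;q,t]=\Omega\sum_{P\in\GT_0}q^{\inv(P)}t^{\maj(P)}x^P=\Omega\sum_{\substack{P\in\GT_0\\ \text{standard}}}q^{\inv(P)}t^{\maj(P)}F_{\iDes(P)}.
\]
\item The terms in which every cell has a prescribed level add up to a monomial in $q,t$ times an LLT polynomial.
\item Let $\mu=(k,k-1,\dots,1)$, so that $\Omega=1$. No term of the second sum survives $e_N^\perp$ for $N>n+1-k$. The terms that survive $e^\perp_{n+1-k}$ are in bijection with the parking functions $\pi$ of size $k-1$, and the term of $\pi$ is sent to $T_\nu\,q^{\dinv(\pi)}t^{\area(\pi)}F_{\iDes(\pi)}$.
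\end{enumerate}
\end{thm}

Part (c) recovers the second identity in \eqref{eq:KLO} term by term for the staircase. Combined with the first identity, it gives the second for all $\mu$, and hence the shuffle theorem.

The product $\Omega$ can often be removed by marking additional corners.

\begin{thm}\label{thm:finite}
Choose any $k$ corners of $\mu$, and let $\mu^{(1)},\dots,\mu^{(k)}$ be the corresponding partitions.
\begin{enumerate}[(a)]
\item Suppose that $\mu$ has distinct parts. Mark all $m$ of its corners, and let $K\subseteq\{1,\dots,m\}$ index the chosen ones. Then
\begin{equation}\label{eq:finite}
\Imu[X;q,t]=\sum_{s=0}^{m-k}\frac{e_s(Z_j:j\notin K)}{Z_{m-s+1}\cdots Z_m}\sum_{\substack{P\in\GT_s\\ \text{standard}}}q^{\inv(P)}t^{\maj(P)}F_{\iDes(P)}.
\end{equation}
The sum is finite, and it is a positive combination of LLT polynomials.
\item Suppose only that every row at or below the third highest chosen corner contains a corner. This is no condition if $k\le2$. Mark those corners and the chosen ones, and define $m$ and $K$ accordingly. Then \eqref{eq:finite} holds as a finite sum, with $\GT_s$ replaced by the set $\GT_s^{\mathrm{sh}}$ of Section~\ref{sub:finite}.
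\end{enumerate}
Exchanging $q$ and $t$ gives the same results when $\mu'$ satisfies the hypothesis.
\end{thm}

When one parameter equals $1$, no hypothesis is needed. This answers the questions in \cite[Section 8.2]{KLO23} about these specializations.

\begin{thm}\label{thm:special}
Let $\mu\vdash n+1$ be any partition, let $k\geq2$, and mark the $k$ chosen corners.
\begin{enumerate}[(a)]
\item We have
\[
\Imu[X;1,t]=\prod_{c\text{ unmarked}}\tH_{(1^{\mu'_c})}[X;1,t]\cdot\sum_Pt^{\inv(P)}x^P,
\]
where $P$ runs over $\GT_0$ for the partition $(r_1,\dots,r_k)$ with all corners marked. Each monomial in $X$ occurs in finitely many terms. Conjugation gives a formula at $t=1$.
\item Let $L=(L_{r,j})_{r+j\le k+1}$ run over the integer arrays with $L_{1,j}=j-1$, $L_{r,j}\le L_{r+1,j}\le L_{r,j+1}$ and $L_{2,k-1}=k-2$. Then the sets $\theta_l(L)=\{(-j,-r-j):L_{r,j}=l\}$ are skew shapes, and
\[
\Imu[X;1,1]=h_1^{\,n+1-\binom{k+1}2}\sum_L\ \prod_{l=0}^{k-2}s_{\theta_l(L)}.
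\]
\end{enumerate}
\end{thm}

\begin{example}
Let $\mu=(3,2,1)$ and $k=3$. Then $P_{1,3}=2$, and $P_{2,2}$ has level $1$. The levels of $(P_{2,1},P_{3,1})$ are $(0,0)$, $(0,1)$ or $(1,1)$. The three corresponding terms give
\[
\I_{\mu^{(1)},\mu^{(2)},\mu^{(3)}}=(s_5+qs_{41}+q^2s_{32})+t(s_{41}+qs_{32}+qs_{311}+q^2s_{221})+t^2(s_{32}+qs_{221}).
\]
At $q=t=1$ this is $h_3h_2+h_2s_{21}+h_1s_{22}$, of dimension $40=5!/3$. Applying $e_3^\perp$ gives $qt\,(s_2+(q+t)s_{11})=T_\nu\nabla e_2$.
\end{example}

We prove the formula in a form that allows several corners to be removed at once (Theorem~\ref{thm:general}). This form covers the piece polynomials of \cite{KO24} (Corollary~\ref{cor:piece}).

The ideal statement would be a finite positive formula for every $\mu$ with $q$ and $t$ both generic. We do not prove it. For the shapes not covered by Theorem~\ref{thm:finite}, we have only the positive series of Theorem~\ref{thm:main} and its explicit factor $\Omega$.

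Several ingredients come from earlier work. Reordering the columns of $\mu$ is due to \cite[Theorem 5.1.1]{HHL08} and to the column exchange rule of \cite{KLO22}. Moving a removed corner to the bottom of its column is the starting point of \cite{KLO23,KO24}. Our cancellation is a $q$-weighted Lindstr\"om--Gessel--Viennot argument \cite{GV85}, in the spirit of \cite{SW16}, and our straightening rule is a form of the $q$-wedge relations of \cite{KMS95}. The appearance of interlacing was suggested by the relation between splines and Gelfand--Tsetlin polytopes \cite{Ols13}. At $q=1$, our formula with no corner removed resembles the factorization of staircase loop Schur functions in \cite{LP13}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:exchange} proves a column exchange rule in which the letters of one row are prescribed. Section~\ref{sec:interlace} uses it to establish the general interlacing formula. Section~\ref{sec:proofs} deduces Theorem~\ref{thm:main} (a), (b) and Theorem~\ref{thm:finite}. Section~\ref{sec:shuffle} extracts the shuffle formula, and Section~\ref{sec:special} treats the specializations. Section~\ref{sec:future} lists some open questions.

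\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and fillings}
We use French notation. The cell $(r,c)$ lies in row $r$ and column $c$, with $\arm(r,c)=\mu_r-c$ and $\leg(r,c)=\mu'_c-r$. We write $[a>b]$ for $1$ if $a>b$ and for $0$ otherwise.

Consider a diagram made of columns placed side by side, filled with letters. An \emph{inversion} is a pair $(u,v)$ such that $u$ attacks $v$ and has the larger letter. A \emph{descent} is a cell whose letter is larger than the letter directly below it. Given descent weights $f(u)$, the \emph{weight} of a filling $\sigma$ is
\[
q^{\#\text{inversions}}\prod_{u\text{ descent}}f(u)\prod_ux_{\sigma(u)}.
\]
The formula of \cite{HHL05} states that $\tH_\mu$ is the total weight of the fillings of $\mu$ by positive integers, with $f(u)=q^{-\arm(u)}t^{\leg(u)+1}$. We also use the standard symmetries
\begin{equation}\label{eq:sym}
\tH_{\mu'}[X;q,t]=\tH_\mu[X;t,q],\qquad \omega\tH_\mu[X;q^{-1},t^{-1}]=T_\mu^{-1}\tH_\mu[X;q,t].
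\end{equation}
In the proofs we restrict to an arbitrary finite set of letters. Series have coefficients in $\mathbb{Q}(q)((t))$.

\subsection{LLT polynomials}
The cell in row $i$ and column $j$ of a skew shape has content $i-j$. Take a semistandard filling of a tuple of skew shapes. Let $u$ be a cell of the $i$th shape and $v$ a cell of the $j$th. They form an LLT inversion if $u$ has the larger letter and one of the following holds:
\begin{itemize}
\item $i<j$, and the two contents are equal;
\item $i>j$, and the content of $u$ exceeds that of $v$ by one.
\end{itemize}
The \emph{LLT polynomial} of the tuple is the generating function of its semistandard fillings, with $q$ counting LLT inversions \cite[Section 3]{HHL05}.

\subsection{Quasisymmetric functions and parking functions}
We write $F_S$ for Gessel's fundamental quasisymmetric function. If $g=\sum_Sc_SF_S$ is symmetric and homogeneous, then by \cite[Proposition 2.1]{KLO23},
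\begin{equation}\label{eq:perp}
e_N^\perp g=\sum_{S\supseteq\{1,\dots,N-1\}}c_S\,F_{\{i-N\,:\,i\in S,\ i>N\}}.
\end{equation}
We say that a term \emph{survives} $e_N^\perp$ if $S\supseteq\{1,\dots,N-1\}$.

A parking function is a sequence of nonnegative integers $a_1=0,a_2,\dots$ with $a_{i+1}\le a_i+1$, together with a permutation $v_1v_2\cdots$ such that $v_i<v_{i+1}$ whenever $a_{i+1}=a_i+1$. Its area is $\sum a_i$. Its dinv counts the pairs $i<j$ with $a_i=a_j$ and $v_i<v_j$, or with $a_i=a_j+1$ and $v_i>v_j$. Its $\iDes$ is that of the word listing the $v_i$ by decreasing $a_i$, with ties broken by decreasing $i$.

\section{Column exchange with a prescribed row}\label{sec:exchange}

\subsection{Two columns}
Consider two adjacent columns that start in row $1$. One is long and the other is short, of height $h$. Give them nonzero parameters $Y_{\mathrm l}$ and $Y_{\mathrm s}$, and assume the following.
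\begin{enumerate}[(E1)]
\item The letter $b$ in row $r$ has an arbitrary weight $y_{r,b}$ in place of $x_b$.
\item For $2\le r\le h$, a descent in row $r$ of the column with parameter $Y$ has weight $\gamma_rY$, where $\gamma_r\neq0$.
\item A descent in row $h+1$ has weight $qY_{\mathrm l}/Y_{\mathrm s}$ if the long column is on the left, and $Y_{\mathrm l}/Y_{\mathrm s}$ if it is on the right. The weights of higher descents do not depend on the order.
\end{enumerate}
Fix one order of the columns, with parameters $Y,Y'$ from left to right. For $r\le h$, put letters $a,a'$ in row $r$, from left to right. Let $\Theta_r(a,a')$ be the total weight of the fillings of the higher rows. Here we count the letters and descents above row $r$, and the inversions whose attacking cell is above row $r$. Define $\Theta^*_r(a,a')$ in the same way for the opposite order. We allow $a$ or $a'$ to be $\infty$.

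\begin{definition}
A pair $(\Theta,\Theta^*)$ of functions of two letters is \emph{balanced} if $\Theta(a,a)=\Theta^*(a,a)$ for all $a$, and for all $a<a'$ there are $A,B$ such that
\begin{equation}\label{eq:bal}
\begin{aligned}
\Theta(a,a')&=A+qYB,&\qquad\Theta(a',a)&=A+Y'B,\\
\Theta^*(a,a')&=A+qY'B,&\Theta^*(a',a)&=A+YB.
\end{aligned}
\end{equation}
\end{definition}

Balanced pairs are closed under linear combinations. They are also closed under multiplication by $\kappa(a)\kappa(a')$, for any function $\kappa$.

\begin{lem}\label{lem:two}
The pair $(\Theta_r,\Theta_r^*)$ is balanced for every $r\le h$.
\end{lem}

\begin{proof}
For any letter $b$ and scalar $\gamma$, the function
\begin{equation}\label{eq:basic}
(a,a')\longmapsto(q\gamma Y)^{[b>a]}(\gamma Y')^{[b>a']}
\end{equation}
forms a balanced pair with its image under $Y\leftrightarrow Y'$. Indeed, take $(A,B)=(0,\gamma)$ if $a<b\le a'$, and take $B=0$ otherwise.

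We use downward induction on $r$. For $r=h$, fix the letter $b$ in row $h+1$. By (E3), the dependence on $(a,a')$ in either order is given by \eqref{eq:basic} with $\gamma=1/Y_{\mathrm s}$. This proves the base case.

Let $r<h$, and put $\gamma=\gamma_{r+1}$, $f=\gamma Y$ and $f'=\gamma Y'$. Then
\[
\Theta_r(a,a')=\sum_{b,b'}y_{r+1,b}\,y_{r+1,b'}\,\Theta_{r+1}(b,b')\,q^{[b>b']+[b'>a]}f^{[b>a]}f'^{\,[b'>a']}.
\]
The same formula holds for $\Theta^*$ with $f$ and $f'$ exchanged. The terms with $b=b'$ are multiples of \eqref{eq:basic}, with the same coefficient in both orders.

Now fix $b<b'$. Let $A,B$ be as in \eqref{eq:bal} for $\Theta_{r+1}$ at these letters, and put $\tau(a)=[b>a]+[b'>a]$. Apart from the factors $y$, the terms $(b,b')$ and $(b',b)$ add up to the entry in position $(\tau(a),\tau(a'))$ of $AK_1+(q/\gamma)BK_2$, where
\begin{align*}
K_1&=\begin{pmatrix}1+q&q+f'&(1+q)f'\\ q+qf&q(f+f')&qff'+qf'\\ (1+q)qf&qff'+q^2f&(q+q^2)ff'\end{pmatrix},\\
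K_2&=\begin{pmatrix}f+f'&ff'+f'&(f+f')f'\\ ff'+qf&(1+q)ff'&qff'+ff'^2\\ (f+f')qf&qff'+qf^2f'&qff'(f+f')\end{pmatrix}.
\end{align*}
Rows and columns are indexed by $0,1,2$. In both matrices the diagonal entries are symmetric in $f,f'$. Each entry below the diagonal has the form $A'+qfB'$, and its mirror image is $A'+f'B'$, with $A'$ and $B'$ symmetric in $f,f'$. Since $\tau$ is weakly decreasing, these terms form a balanced pair.
\end{proof}

\subsection{Reordering the columns}
Call an order of the columns of $\mu$ \emph{admissible} if columns of equal height appear in their original order. For such an order, give the cell $(r,c)$, $r\ge2$, the descent weight
\begin{equation}\label{eq:f}
f(r,c)=q^{\,c-\mu_r-\eta}\,t^{\,\mu'_c-r+1},\qquad \eta=\#\{\text{columns of height $r-1$ to the left of column $c$}\}.
\end{equation}
The next statement is a form of \cite[Theorem 5.1.1]{HHL08}. We include a proof in our normalization.

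\begin{proposition}\label{prop:order}
For every admissible order, the total weight of the fillings is $\tH_\mu$.
\end{proposition}

\begin{proof}
For the original order this is the formula of \cite{HHL05}. It therefore suffices to exchange two adjacent columns of different heights. Fix the letters in the other columns. Their descent weights and mutual inversions are not affected by the exchange. The inversions between those columns and our two multiply the weight of a letter by a power of $q$ that depends only on the letter and its row. This gives (E1).

Give column $c$ the parameter $q^{c-1}t^{\mu'_c-1}$. Then (E2) is immediate from \eqref{eq:f}. Suppose the short column has index $c$ and height $h$. By admissibility, exactly $c-\mu_{h+1}-1$ columns of height $h$ lie to the left of the pair. Substituting this in \eqref{eq:f} gives (E3).

By Lemma~\ref{lem:two}, the sum $\Theta_1(a,a')+q\Theta_1(a',a)=(1+q)A+q(Y+Y')B$ is the same for both orders when $a<a'$. So is $\Theta_1(a,a)$. Summing over the bottom row finishes the proof.
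\end{proof}

\subsection{Removing corners}
Mark $m$ corners of $\mu$. For $S\subseteq\{1,\dots,m\}$, let $\mu^S$ be obtained by removing the corners indexed by $S$. For $w\in\mathfrak S_m$, let $\hat\mu_w$ consist of the unmarked columns in their original order, followed by the columns $c_{w(1)},\dots,c_{w(m)}$. This order is admissible, because a marked column is the last column of its height in $\mu$.

\begin{proposition}\label{prop:hole}
Let $S=\{w(m-d+1),\dots,w(m)\}$. Then $\tH_{\mu^S}$ is the total weight, with the descent weights \eqref{eq:f} for $\mu$, of the fillings of $\hat\mu_w$ that have $\infty$ in the bottom cells of the last $d$ columns and positive integers elsewhere.
\end{proposition}

\begin{proof}
Each shortened column is the first column of its height in $\mu^S$. So we may apply Proposition~\ref{prop:order} to $\mu^S$ with the shortened columns first, followed by the other columns, both groups ordered as in $\hat\mu_w$. An empty column is ignored.

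Move the shortened columns to the far right and raise them by one row. This preserves the attack relation and the descents. Put $\infty$ in the $d$ vacated bottom cells, which creates no inversions and no descents. It remains to compare the descent weights. The powers of $t$ clearly agree.

Consider a cell $(r,c)$ of a column that was not shortened. If one of the removed corners lies in row $r$, then passing from $\mu$ to $\mu^S$ lowers $\mu_r$ by one and raises $\eta$ by one. Otherwise neither changes. So the weight is unchanged.

Consider a cell $(r,c)$, $r\ge3$, of a raised column. It comes from row $r-1$ of $\mu^S$. We have $\mu^S_{r-1}=\mu_r+\eta'$, where $\eta'$ is the number of unshortened columns of height $r-1$. All of these lie to the left of column $c$ in $\hat\mu_w$. The shortened columns contribute equally to $\eta$ in the two diagrams. Hence the weights agree here too.
\end{proof}

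\section{The interlacing formula}\label{sec:interlace}

Keep $m$ marked corners. For $0\le d\le m$ and a partition $\lambda$ with at most $d$ parts, put
\[
\Phi_{\lambda,d}=\sum_{|S|=d}\frac{s_\lambda(Z_i:i\in S)}{\prod_{i\in S,\,j\notin S}(Z_i-Z_j)}\,\tH_{\mu^S},\qquad \beta_i=\lambda_{d+1-i}+i-1\quad(1\le i\le d).
\]
Define $\GT_{\lambda,d}$ as in Definition~\ref{def:GT}, with one change. The entries $P_{1,1}<\dots<P_{1,m}$ now consist of the integers $\beta_1,\dots,\beta_d$ and one element of $\A$ from each of $(0,1),\dots,(m-d-1,m-d)$. Their levels $l_j=\fl{P_{1,j}}$ do not depend on $P$. In this notation $\GT_s=\GT_{(m-1-s),1}$.

\begin{thm}\label{thm:general}
With $\varepsilon=\sum_i\max(m-d-\beta_i,0)$, we have
\[
\Phi_{\lambda,d}=(-1)^\varepsilon\,\Omega\prod_{j=1}^mZ_j^{\,l_j-j+1}\sum_{P\in\GT_{\lambda,d}}q^{\inv(P)}t^{\maj(P)}x^P.
\]
\end{thm}

Note that $\maj(P)$ is the sum, over all cells, of the level of the cell minus the level of the bottom cell in its column. These differences are nonnegative, so the series converges.

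To prove the theorem we antisymmetrize over the orders of the marked columns. We then show that the antisymmetrized sum obeys an interlacing recursion from each row to the next.

\subsection{The antisymmetrized sums}
Let $m_r$ be the number of marked cells in row $r$. Put
\[
W_r=\begin{cases}Z_j&\text{if }r=r_j,\\ q^{\mu_r}t^{r-1}&\text{if row $r$ has no marked corner.}\end{cases}
\]
By \eqref{eq:f}, the descent weight of $(r+1,c_j)$ in $\hat\mu_w$ is
\begin{equation}\label{eq:fW}
\begin{cases}Z_j/W_r&\text{if a marked column of height $r$ lies to its left,}\\ qZ_j/W_r&\text{otherwise.}\end{cases}
\end{equation}

Fix a filling of the unmarked columns. Its own weight does not depend on $w$, and we omit that weight until the end of the section. Its inversions with the marked cells change the weight of a letter $b$ in a marked cell of row $r$ to some $y_{r,b}$. This weight does not depend on $w$ or on the column, and $y_{1,\infty}=1$.

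For $w\in\mathfrak S_{m_r}$, arrange the marked columns that meet row $r$ in the order $w$, and put a word $a$ in their row $r$. Let $\Theta^w_r(a)$ be the total weight of the fillings of the higher marked cells. As before, we count the letters and descents above row $r$, and the inversions among marked cells whose attacking cell is above row $r$. For a sequence $p=(p_1,\dots,p_{m_r})$ in $\A\cup\Z$, put
\[
G_r(p)=\sum_{w\in\mathfrak S_{m_r}}\sgn(w)\prod_jZ_{w(j)}^{\fl{p_j}}\ \Theta_r^w(\lt p_1,\dots,\lt p_{m_r}),\qquad |p|=\sum_j\fl{p_j}.
\]
We set $G_{r_1+1}=1$.

Let $w^*$ be obtained from $w$ by exchanging positions $j$ and $j+1$. Fix the letters in all the other columns, apply Lemma~\ref{lem:two}, and sum. The hypotheses hold by \eqref{eq:fW}. We obtain:
\begin{equation}\label{eq:isbal}
\text{as functions of $(a_j,a_{j+1})$, the pair $(\Theta^w_r,\Theta^{w^*}_r)$ is balanced, with $(Y,Y')=(Z_{w(j)},Z_{w(j+1)})$.}
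\end{equation}

We will also use the following observation. If $\xi\in\A\cup\Z$ has letter $a$, then the element of $\A\cap[\xi,\xi+1)$ with letter $b$ has level
\begin{equation}\label{eq:level}
\fl\xi+[b>a].
\end{equation}

\begin{lem}\label{lem:cancel}
Fix $j<m_r$, the entries of $p$ other than $p_j$ and $p_{j+1}$, a function $\kappa$ on letters, and $\xi\in\A\cup\Z$ with letter $a$. For $l,l'\in\Z$, put
\[
\Sigma(l,l')=\sum\kappa(b)\kappa(b')\,q^{[b>b']+[b'>a]}\,G_r(p).
\]
The sum is over $p_j\in\A\cap[\xi+l,\xi+l+1)$ and $p_{j+1}\in\A\cap[\xi+l',\xi+l'+1)$, whose letters are $b$ and $b'$. Then $\Sigma(l,l')=-\Sigma(l',l)$.
\end{lem}

\begin{proof}
Write $Y=Z_{w(j)}$ and $Y'=Z_{w(j+1)}$. By \eqref{eq:level}, the contribution of $w$ is $\sgn(w)Y^lY'^{\,l'}\Lambda^w$ times a monomial that is the same for $w$ and $w^*$, where
\[
\Lambda^w=\sum_{b,b'}\kappa(b)\kappa(b')\,q^{[b>b']+[b'>a]}\,Y^{[b>a]}Y'^{\,[b'>a]}\,\Theta_r^w(\dots,b,b',\dots).
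\]
It suffices to show that $\Lambda^w=\Lambda^{w^*}$. We use \eqref{eq:isbal}. The terms with $b=b'$ agree.

For $b<b'$, add the terms $(b,b')$ and $(b',b)$, and omit the factors $\kappa$. If $b\le a<b'$, the result is $q(Y+Y')A+q(1+q)YY'B$. Otherwise it is $(1+q)A+q(Y+Y')B$, multiplied by $1$ or by $qYY'$. All these expressions are symmetric in $Y$ and $Y'$.
\end{proof}

\subsection{From one row to the next}
Let $p$ have length $m_r$ and letters $a_i$. Let $p'\in\A^{m_{r+1}}$ have letters $b_j$. Put
\[
\wt_r(p,p')=W_r^{|p|-|p'|}\,q^{\#\{i<j\,:\,b_i>b_j\}+\#\{i\le j\,:\,b_j>a_i\}}\prod_jy_{r+1,b_j},\qquad \pi_r=\prod_{j\le m_{r+1}}\Bigl(1-\frac{Z_j}{W_r}\Bigr).
\]

\begin{lem}\label{lem:step}
Let $1\le r\le r_1$ and $p_1<\dots<p_{m_r}$, and put $p_{m_r+1}=+\infty$. Then
\[
G_r(p)=\pi_r\sum_{p'}\wt_r(p,p')\,G_{r+1}(p'),
\]
where the sum is over all $p'\in\A^{m_{r+1}}$ with $p_j\le p'_j<p_{j+1}$ for every $j$.
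\end{lem}

\begin{proof}
For $J\subseteq\{1,\dots,m_{r+1}\}$, put $j^*=j+1$ if $j\in J$, and $j^*=j$ otherwise. Let $\Sigma_J$ be the sum of $\wt_r(p,p')G_{r+1}(p')$ over the $p'$ with $p'_j\ge p_{j^*}$ for all $j$. It converges, because $Z_j/W_r$ has positive degree in $t$ for $j\le m_{r+1}$. By inclusion--exclusion, the sum in the lemma equals $\sum_J(-1)^{|J|}\Sigma_J$.

Suppose that $j\in J$, $j+1\notin J$ and $j<m_{r+1}$. Then $p'_j$ and $p'_{j+1}$ have the same lower bound $\xi=p_{j+1}$. Fix the other entries of $p'$, and let $p'_j\in[\xi+l,\xi+l+1)$ and $p'_{j+1}\in[\xi+l',\xi+l'+1)$. For a suitable $\kappa$, the dependence of $\wt_r$ on these two entries is
\[
W_r^{-l-l'}\kappa(b_j)\kappa(b_{j+1})\,q^{[b_j>b_{j+1}]+[b_{j+1}>a_{j+1}]}.
\]
Lemma~\ref{lem:cancel} now gives $\Sigma_J=0$. Also $\Sigma_J$ is an empty sum if $m_r\in J$. Hence the only sets that remain are
\[
J=\emptyset\ \text{ if }m_{r+1}=m_r,\qquad J=\{i,\dots,m_r-1\},\ 1\le i\le m_r,\ \text{ if }m_{r+1}=m_r-1.
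\]

We now expand $G_r(p)$ over the letters in row $r+1$. If $m_{r+1}=m_r$, put $w'=w$ and $J=\emptyset$. Otherwise the marked column of height $r$ has parameter $W_r$ and stands in some position $i$ of $w$. Delete it to obtain $w'$, and put $J=\{i,\dots,m_r-1\}$. In both cases $\sgn w=(-1)^{|J|}\sgn w'$.

The $j$th marked cell of row $r+1$ lies above the $j^*$th marked cell of row $r$. By \eqref{eq:fW}, there are two cases.
\begin{itemize}
\item If $j\notin J$, it attacks the first $j-1$ marked cells of row $r$, and its descent weight is $qZ_{w'(j)}/W_r$.
\item If $j\in J$, it attacks the first $j$ of them, and its descent weight is $Z_{w'(j)}/W_r$.
\end{itemize}
In both cases its interaction with row $r$ contributes
\[
q^{\#\{j'\le j\,:\,b_j>a_{j'}\}}\,(Z_{w'(j)}/W_r)^{[b_j>a_{j^*}]}.
\]
Using \eqref{eq:level}, we conclude that
\begin{equation}\label{eq:window}
G_r(p)=\sum_J(-1)^{|J|}\sum_{p_{j^*}\le p'_j<p_{j^*}+1}\wt_r(p,p')\,G_{r+1}(p'),
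\end{equation}
where $J$ runs over the remaining sets. Raising $p'_j$ by one multiplies the term of $w'$ by $Z_{w'(j)}/W_r$. So the inner sum in \eqref{eq:window} equals $\pi_r\Sigma_J$, and the lemma follows.
\end{proof}

\subsection{Straightening the bottom row}
Consider a sequence of $m$ symbols, each of the form $l$ or $\underline l$ with $l\in\Z$. Define
\[
\Gamma(\text{sequence})=\sum_pq^{\#\{i<j\,:\,\lt p_i>\lt p_j\}}\prod_jy_{1,\lt p_j}\ G_1(p).
\]
Here $p_j$ runs over the elements of $\A$ of level $l$ if the $j$th symbol is $l$, and $p_j=l$ if the $j$th symbol is $\underline l$.

\begin{lem}\label{lem:straight}
We have $\Gamma(0,1,\dots,m-d-1,\underline{\beta_1},\dots,\underline{\beta_d})=(-1)^\varepsilon\,\Gamma(\mathbf b)$. Here $\mathbf b$ is the rearrangement of the same symbols in the order $\underline0<0<\underline1<1<\cdots$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:cancel} with $\xi=0$ shows that $\Gamma$ is alternating in any run of consecutive plain symbols. We claim that for $l\ge\beta$,
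\begin{equation}\label{eq:wedge}
\Gamma(\dots,l,\underline\beta,\dots)=-\Gamma(\dots,\underline\beta,l,\dots)+(q^{-1}-1)\sum_{i=0}^{l-\beta-1}\Gamma(\dots,\underline{l-i},\beta+i,\dots).
\end{equation}
To prove this, fix all the letters, pair $w$ with $w^*$, and write $\langle i,i'\rangle=Y^iY'^{\,i'}-Y'^{\,i}Y^{i'}$. By \eqref{eq:isbal}, up to a common factor,
\begin{itemize}
\item the symbols $(i,\underline{i'})$ contribute $A\langle i,i'\rangle+qB\langle i+1,i'\rangle$;
\item the symbols $(\underline i,i')$ contribute $qA\langle i,i'\rangle+qB\langle i,i'+1\rangle$, since they carry one more inversion.
\end{itemize}
So the contributions of $(l,\underline\beta)$ and $(\underline\beta,l)$ add up to $(1-q)A\langle l,\beta\rangle$. By antisymmetry of the bracket,
\[
\sum_{i=0}^{l-\beta-1}\langle l-i,\beta+i\rangle=\langle l,\beta\rangle,\qquad \sum_{i=0}^{l-\beta-1}\langle l-i,\beta+i+1\rangle=0.
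\]
This proves \eqref{eq:wedge}.

Suppose that $\beta_1<m-d$. Reverse the order of the plain symbols $\beta_1,\dots,m-d-1$, and move $\underline{\beta_1}$ to the left past them one at a time. When it passes $l$, the plain symbols $\beta_1,\dots,l-1$ stand immediately to its right. Each term of the sum in \eqref{eq:wedge} then has a repeated symbol in a plain run, so it vanishes. Thus each move only changes the sign.

Restore the increasing order of the plain symbols, and treat $\beta_2,\dots,\beta_d$ in turn in the same way. The reversals cancel in pairs, and there are $\varepsilon$ moves in all.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Let $\alpha=(0,1,\dots,m-d-1,\beta_1,\dots,\beta_d)$, and let $S(w)$ be the set of the last $d$ values of $w$. Laplace expansion and the bialternant formula give
\[
\prod_{i<j}(Z_j-Z_i)\cdot\Phi_{\lambda,d}=\sum_{w\in\mathfrak S_m}\sgn(w)\prod_jZ_{w(j)}^{\alpha_j}\ \tH_{\mu^{S(w)}}.
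\]
Expand the right side by Proposition~\ref{prop:hole}. A fixed filling of the unmarked columns contributes its own weight times $\Gamma(0,\dots,m-d-1,\underline{\beta_1},\dots,\underline{\beta_d})$. By Lemma~\ref{lem:straight}, the second factor is $(-1)^\varepsilon\Gamma(\mathbf b)$.

The sequences $p$ that occur in $\Gamma(\mathbf b)$ are exactly the marked bottom rows of $\GT_{\lambda,d}$. Apply Lemma~\ref{lem:step} for $r=1,\dots,r_1$. We obtain $\prod_r\pi_r$ times a sum over all choices of marked entries that satisfy (G2). We identify the factors in turn.

First, a row $r=r_j$ gives $\pi_r=\prod_{i<j}(1-Z_i/Z_j)$. In any other row, $Z_j/W_r=q^{-\arm(u)-1}t^{\leg(u)}$ for $u=(r,c_j)$. Hence
\[
\prod_r\pi_r=\Omega\prod_{i<j}(Z_j-Z_i)\prod_jZ_j^{1-j}.
\]

Second, write $P_r$ for the sequence of marked entries in row $r$. Since $W_{r_j}=Z_j$,
\[
\prod_rW_r^{|P_r|-|P_{r+1}|}=\prod_jZ_j^{\,l_j}\prod_{r<r_j}(Z_j/W_r)^{\jump(r+1,c_j)}.
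\]
By \eqref{eq:f} and \eqref{eq:fW}, $Z_j/W_r=q^{-\widehat{\arm}(u)-1}t^{\leg(u)+1}$ for $u=(r+1,c_j)$.

Third, the remaining powers of $q$, including those in the $y_{r,b}$, count the pairs in the definition of $\inv(P)$ that involve a marked cell.

Finally, by \eqref{eq:level}, a filling of an unmarked column by letters has exactly one lift satisfying (G1). In that lift, $\jump(u)$ is $1$ at a descent and $0$ elsewhere. A descent is also counted once among the pairs in $\inv(P)$, so it contributes $q^{-\widehat{\arm}(u)}t^{\leg(u)+1}=f(u)$, as it should. Summing over the fillings of the unmarked columns completes the proof.\qed

\section{Proof of Theorem~\ref{thm:main} (a), (b) and Theorem~\ref{thm:finite}}\label{sec:proofs}

\subsection{Standardization}
Fix the levels of all cells. The conditions on $P$ and the statistic $\inv(P)$ then depend only on which of the inequalities $\lt P(u)>\lt P(v)$ hold, for $u$ before $v$ in reading order. These inequalities are preserved when equal finite letters are made distinct by numbering them increasingly in reading order. Therefore, for each choice of levels,
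\begin{equation}\label{eq:std}
\sum_Pq^{\inv(P)}t^{\maj(P)}x^P=\sum_{P\text{ standard}}q^{\inv(P)}t^{\maj(P)}F_{\iDes(P)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} (a)]
Number the partitions so that $\mu/\mu^{(i)}=(r_i,c_i)$. Then $T_{\mu^{(i)}}=T_\mu/Z_i$, so
\begin{equation}\label{eq:IZ}
\Imu=\sum_i\frac{Z_i^{k-1}}{\prod_{j\ne i}(Z_i-Z_j)}\,\tH_{\mu^{(i)}}=\Phi_{(k-1),1}.
\end{equation}
In Theorem~\ref{thm:general} we have $\varepsilon=0$ and $l_j=j-1$. Now apply \eqref{eq:std}.
\end{proof}

\subsection{LLT polynomials}
Theorem~\ref{thm:main} (b) is a special case of the following statement.

\begin{proposition}\label{prop:LLT}
Fix the levels of some element of $\GT_{\lambda,d}$. The sum of $q^{\inv(P)}t^{\maj(P)}x^P$ over all $P\in\GT_{\lambda,d}$ with these levels is a monomial in $q,t$ times an LLT polynomial.
\end{proposition}

\begin{proof}
The levels fix the descent set of each unmarked column. Its fillings are therefore the semistandard fillings of a ribbon, in which the cell from row $r$ has content $r$.

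Give the marked cell $(r,c_j)$ the coordinates $(j,r+j)$. The marked cells then form the shifted shape $\{(j,i):j<i\le j+r_j\}$, and $P$ is weakly increasing in both coordinates.

We claim that the non-integer entries of a given level form a convex subset of $\Z^2$. Let $u\le v$ be two of them. Since $j+r_j$ is weakly decreasing, the rectangle between $u$ and $v$ can leave the shifted shape only across the diagonal. In that case it contains two consecutive bottom cells. Both would be non-integers of the same level, which is impossible. So the rectangle lies in the shifted shape. Its entries lie between $P(u)$ and $P(v)$, and the claim follows.

After a half turn, each of these sets is a skew shape, in which the cell from row $r$ has content $r$. Within one level, larger entries have smaller letters. So (G2) says exactly that the letters form a semistandard filling of each shape. The other instances of (G2) are decided by the levels.

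List the ribbons from left to right, followed by these shapes in increasing order of level. For a pair of cells with finite letters in different columns, not both marked, the attack relation agrees with the LLT relation. Now let $u$ and $v$ be marked cells with finite letters.
\begin{itemize}
\item Suppose $u$ is to the left of $v$ in one row. Then $P(u)<P(v)$. Either $u$ has the smaller level, or the levels agree and the pair is always counted by $\inv$.
\item Suppose $u$ is in the row just above $v$ and weakly to its right. Then $P(u)\ge P(v)$. Either $u$ has the larger level, or the levels agree and the pair is never counted.
\item Suppose $u$ is in the row just above $v$ and strictly to its left. Then $P(u)<P(v)$, and neither statistic counts the pair.
\end{itemize}
The pairs that involve an integer entry contribute a constant, and so do the vertical pairs in unmarked columns. Hence $\inv(P)$ differs from the number of LLT inversions by a constant. The statistic $\maj(P)$ is constant.
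\end{proof}

\subsection{Finite formulas}\label{sub:finite}
Suppose that the marked corners include the chosen ones, which are indexed by $K$. In \eqref{eq:IZ}, multiply the numerator and denominator of the $i$th term by $\prod_{j\notin K}(Z_i-Z_j)$. This product vanishes for $i\notin K$, so the sum may be extended over all marked corners. We obtain
\begin{equation}\label{eq:subset}
\Imu=\sum_{s=0}^{m-k}(-1)^se_s(Z_j:j\notin K)\,\Phi_{(m-1-s),1}.
\end{equation}
For $\Phi_{(m-1-s),1}$ we have $\varepsilon=s$ and $\prod_jZ_j^{l_j-j+1}=(Z_{m-s+1}\cdots Z_m)^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:finite} (a)]
Every row contains a marked corner, so $\Omega=1$. For the same reason, every marked entry $P_{r+1,j}$ has an upper bound $P_{r,j+1}$. Thus only finitely many choices of levels occur. Combine \eqref{eq:subset}, Theorem~\ref{thm:general}, \eqref{eq:std} and Proposition~\ref{prop:LLT}.
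\end{proof}

Call a row $r$ \emph{short} if $1\le m_r=m_{r+1}\le2$. Define $\GT_s^{\mathrm{sh}}$ like $\GT_s$, but between a short row $r$ and the next row, replace (G2) by
\begin{equation}\label{eq:short}
\begin{gathered}
P_{r,j}\le P_{r+1,j}<P_{r,j}+1\quad(j\le m_r),\\
\text{and, if }m_r=2,\qquad P_{r+1,1}<P_{r,2}\ \text{ or }\ P_{r+1,2}\ge P_{r,1}+1.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:finite} (b)]
In a short row, use \eqref{eq:window} in place of Lemma~\ref{lem:step}. Only $J=\emptyset$ occurs in it, and there is no factor $\pi_r$.

If $m_r=2$, consider the terms in which both $p'_1$ and $p'_2$ lie in $[p_2,p_1+1)$. They add up to zero, by Lemma~\ref{lem:cancel} with $\xi=p_2$, $l=l'=0$, and $\kappa$ supported on the letters that occur in this interval. The remaining terms are those allowed by \eqref{eq:short}. They satisfy $p'_1<p'_2$, so the recursion can continue.

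Hence Theorem~\ref{thm:general} holds for these fillings, with the factors from short rows deleted from $\Omega$. The argument for \eqref{eq:std} is unchanged. Under the hypothesis of (b), every row with at least three marked cells contains a marked corner. So no factor of $\Omega$ remains, and all levels are bounded. Now use \eqref{eq:subset}.
\end{proof}

The last sentence of Theorem~\ref{thm:finite} follows from \eqref{eq:sym}.

\subsection{Macdonald piece polynomials}
Mark all $m$ corners of $\mu$, put $z_j=Z_j^{-1}$, and let $\nu$ be obtained by removing all of them. For $\lambda$ inside the rectangle with $d$ rows and $m-d$ columns, Kim and Oh \cite{KO24} define
\[
\I_{\mu,\lambda,d}=(-1)^{|\lambda|}\sum_{|S|=d}\frac{s_\lambda(z_i:i\in S)\prod_{j\notin S}z_j}{\prod_{i\in S,\,j\notin S}(z_j-z_i)}\,\tH_{\mu^S}.
\]
They identify one skew of this function with the Loehr--Warrington formula, and they ask for a combinatorial description of the whole function.

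\begin{corollary}\label{cor:piece}
We have $T_\nu\,\omega\I_{\mu,\lambda,d}[X;q^{-1},t^{-1}]=(-1)^{|\lambda|+d(m-d)}\Phi_{\lambda,d}$. If $\mu$ has distinct parts, then
\[
\I_{\mu,\lambda,d}=(-1)^{|\lambda|+d(m-d)+\varepsilon}\,T_\nu\prod_jz_j^{\,l_j-j+1}\sum_{\substack{P\in\GT_{\lambda,d}\\ \text{standard}}}q^{-\inv(P)}t^{-\maj(P)}F_{\iDes(P)^c},
\]
and this sum is finite.
\end{corollary}

\begin{proof}
The first identity follows from \eqref{eq:sym} and $T_{\mu^S}=T_\nu\prod_{j\notin S}Z_j$. For the second, use Theorem~\ref{thm:general} with $\Omega=1$, together with \eqref{eq:std}. On a symmetric function, $\omega$ acts by complementing the sets in its fundamental expansion.
\end{proof}

\section{The shuffle formula: proof of Theorem~\ref{thm:main} (c)}\label{sec:shuffle}

Let $\mu=(k,k-1,\dots,1)$. Then $\hat\mu=\mu$, $c_j=j$ and $n+1-k=\binom k2$. By \eqref{eq:perp}, a standard $P$ survives $e_N^\perp$ exactly when the letters $1,\dots,N$ decrease in reading order. Call these letters \emph{small}, and call the other finite letters \emph{large}.

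\subsection{The surviving fillings}
Column $j<k$ has $k+1-j$ entries. By (G2) and (G3), they all lie between $j-1$ and $k-1$, so they have only $k-j$ possible levels. If two entries of a column have the same level, the upper one has the smaller letter. They therefore cannot both be small. This gives $N\le\sum_j(k-j)=\binom k2$, which is the first assertion.

Now let $N=\binom k2$. Each column $j<k$ has one small letter at each level, and one large letter $v_j$. Let $j-1+g_j$ be the level of $v_j$, so that $0\le g_j\le k-1-j$. The letter $v_j$ lies just below the small letter of the same level. It is therefore in row $g_j+1$, and
\[
\fl{P_{r,j}}=\begin{cases}j+r-2&\text{if }r\le g_j+1,\\ j+r-3&\text{if }r\ge g_j+2.\end{cases}
\]
The data $(g_j,v_j)$ determine $P$.

It remains to impose $P_{r+1,j}<P_{r,j+1}$. This is automatic for $j=k-1$. For $j<k-1$, the levels of the two sides are in weakly increasing order for all $r$ exactly when $g_j\le g_{j+1}+1$. When the two levels are equal, the upper cell must have the larger letter. This holds automatically if the lower letter is small. If the lower letter is $v_{j+1}$, then equality of levels means $g_j=g_{j+1}+1$, and the condition reads $v_j>v_{j+1}$.

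Thus the surviving fillings correspond bijectively to the parking functions
\[
\pi=\bigl((g_{k-1},\dots,g_1),\ (v_{k-1}-N,\dots,v_1-N)\bigr).
\]
The large letters of $P$ are read in the same order as the labels of $\pi$. So \eqref{eq:perp} sends $F_{\iDes(P)}$ to $F_{\iDes(\pi)}$.

\subsection{Their weights}
All jumps of $P$ equal $1$, except those at the cells $(g_j+2,j)$, which are $0$. The cells with jump $1$ are exactly the descents. Hence $q^{\inv(P)}t^{\maj(P)}$ is the coefficient in the Haglund--Haiman--Loehr weight of the letters of $P$.

Compare this with a filling of $\mu$ that decreases strictly in reading order, whose coefficient is $T_\mu$. There are three differences.
\begin{itemize}
\item The $k-1$ cells that attack the integer entry form no inversion with it.
\item The cell of $v_j$ is attacked by $(j-1)+(k-1-g_j-j)=k-2-g_j$ cells. Only those with a greater large letter form inversions with it. Over all $j$, these inversions number $\dinv(\pi)$.
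\item The cell $(g_j+2,j)$ is not a descent. Its descent weight is $q^{-(k-1-g_j-j)}t^{k-j-g_j}$.
\end{itemize}
Therefore
\[
q^{\inv(P)}t^{\maj(P)}=T_\mu\,q^{\dinv(\pi)-(k-1)}\prod_{j=1}^{k-1}q^{1-j}\,t^{g_j-(k-j)}=T_\mu\,(qt)^{-\binom k2}q^{\dinv(\pi)}t^{\area(\pi)}.
\]
Since $T_\nu=T_\mu(qt)^{-\binom k2}$, the proof is complete.\qed

\section{Macdonald intersection polynomials at $q=1$ and at $q=t=1$}\label{sec:special}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
At $q=1$, the formula of \cite{HHL05} factors over the columns. The coefficients in \eqref{eq:IZ} then depend only on $r_1,\dots,r_k$. So $\Imu[X;1,t]$ is the product of the factors of the unmarked columns with the intersection polynomial of $\rho'$ at $(1,t)$, where $\rho=(r_1,\dots,r_k)$ and all corners are chosen.

By \eqref{eq:sym}, the last factor is the intersection polynomial of $\rho$ at $(t,1)$. Every row of $\rho$ contains a chosen corner. So Theorem~\ref{thm:main} (a) applies to $\rho$ with $\Omega=1$ and with bounded levels. This proves (a).

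Now set $t=1$. Every unmarked column, of $\mu$ or of $\rho$, contributes $h_1$ for each of its cells. The marked columns of $\rho$ have heights $k,\dots,1$, and the levels of their entries form an array $L$ as in (b).

Conversely, let $L$ be such an array. Its bottom entries are distinct, so the convexity argument of Proposition~\ref{prop:LLT} shows that each $\theta_l(L)$ is a skew shape. The fillings with levels $L$ are the tuples of semistandard fillings of $\theta_0(L),\dots,\theta_{k-2}(L)$. This proves (b).
\end{proof}

The Littlewood--Richardson rule turns (b) into a positive rule for the Schur coefficients of $\Imu[X;1,1]$.

\section{Future directions}\label{sec:future}

\subsection{A finite formula for every shape}
The proof of Theorem~\ref{thm:finite} (b) works because the kernel that equals $1$ for $p\le p'<p+1$, and $0$ otherwise, has nonnegative minors of size two. This fails in size three. The kernel has the minor
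\[
\det\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix}=-1.
\]
So the same argument does not remove the factors of $\Omega$ from rows with three or more marked cells. We expect that a finite formula for all shapes must allow cancellation across several rows.

\subsection{Bases}
When $\Omega=1$, the set $\GT_0$ has $n!/k$ standard elements, by Theorem~\ref{thm:main} and \cite{BG99}. By \cite{GKSX}, they enumerate the bidegrees of $\bigcap_iV_{\mu^{(i)}}$. It would be interesting to construct a basis of this space indexed by them.

\subsection{Nested Dyck paths}
Corollary~\ref{cor:piece} and \cite{KO24} together give a formula for $\nabla s_\lambda$ in terms of Gelfand--Tsetlin patterns. We have not checked whether it agrees term by term with the Loehr--Warrington formula.

\end{document}
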